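\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[centering]{geometry}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Marginals concentrate as well as their means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be an arbitrary class of integrable functions, and let $\W_N(f)$ be the first order Wasserstein distance between the law of $f(X)$ and the empirical law of $f(X_1),\dots,f(X_N)$. We prove that
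\[
\E\sup_{f\in\F}\big|\W_N(f)-\E\W_N(f)\big|
\le c\,\E\sup_{f\in\F}\Big|\frac1N\sum_{i=1}^Nf(X_i)-\E f\Big|
\]
for an absolute constant $c$, together with a comparison of all moments and of tails. This determines, up to absolute constants and for every class, how far the sorted samples are from the true quantiles in $\ell_1$. In particular, the logarithmic term in the gaussian theorem of Bartl and Mendelson can be removed. In their general theorem $\log^4N$ can be replaced by $\log N$, and that is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study how faithfully one random sample represents many random variables at once. Let $X$ be distributed according to a probability measure $\mu$, let $X_1,\dots,X_N$ be independent copies of $X$, and let $\F\subset L_1(\mu)$. A modest demand on the vectors $(f(X_i))_{i=1}^N$, $f\in\F$, is that the average of each one be close to $\E f$. A much stronger demand is that each one, after sorting, be close to the quantiles of $f(X)$. We show that in $\ell_1$ the stronger demand costs only an absolute constant, beyond the error that each function incurs when sampled alone.

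The gaussian case illustrates the result. Let $G$ be the standard gaussian vector in $\R^d$, let the rows of $\Gamma$ be $N$ independent copies of $G$, and for $A\subset S^{d-1}$ put $w(A)=\E\sup_{x\in A}\inr{G,x}$. Write $v^\sharp$ for the nondecreasing rearrangement of $v\in\R^N$, and $q_i$ for the standard normal quantile of order $\frac{i}{N+1}$. Bartl and Mendelson \cite[Theorem 1.2]{BM} proved \eqref{eq:gauss} below for $\Delta N\ge c\max\{w(A)^2,\log^4N\}$, and left open whether the logarithm is needed. It is not.

\begin{tcolorbox}
\begin{theorem}\label{thm:gauss}
There are absolute constants $c_1,c_2>0$ with the following property. If $A\subset S^{d-1}$ and $\Delta N\ge c_1\max\{w(A)^2,1\}$, then with probability at least $1-\exp(-c_2\Delta N)$,
\begin{equation}\label{eq:gauss}
\sup_{x\in A}\frac1N\sum_{i=1}^N\big|(\Gamma x)^\sharp_i-q_i\big|\le\sqrt\Delta .
\end{equation}
For every $N\geq 1$, the expectation of the left-hand side is equivalent to $(1+w(A))/\sqrt N$.
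\end{theorem}
\end{tcolorbox}

Our main result, Theorem \ref{thm:main}, shows that nothing about the gaussian measure is needed here. It implies that for \emph{every} class and \emph{every} measure,
\begin{equation}\label{eq:intro}
\begin{split}
\E\sup_{f\in\F}\frac1N\sum_{i=1}^N\big|f^\sharp(X_i)-q_i(f)\big|
\ \sim\ &\E\sup_{f\in\F}\Big|\frac1N\sum_{i=1}^Nf(X_i)-\E f\Big|\\
&+\sup_{f\in\F}\int_\R\min\Big\{\sigma_f^2(t),\frac{\sigma_f(t)}{\sqrt N}\Big\}\,dt .
\end{split}
\end{equation}
Here $(f^\sharp(X_i))_{i=1}^N$ is the sorted sample, $F_f$ is the distribution function of $f(X)$, $q_i(f)=F_f^{-1}(\frac i{N+1})$ and $\sigma_f^2=F_f(1-F_f)$.

Let us compare this with earlier work. The general theorem of \cite{BM} is an upper bound. It requires a compatibility between the empirical and the true $L_2$ norms, and contains the same $\log^4N$; we give its optimal form in Section \ref{sec:assumption}. For linear functionals on a Banach space, Boedihardjo \cite[Theorem 1.2]{Boe} obtained upper and lower bounds on the expected supremum of the Wasserstein distances that differ by a factor of at most $c\sqrt{\log N}$. In the gaussian case his upper bound already gives $(w(A)+\sqrt{\log N})/\sqrt N$ in expectation. Chu and Raginsky \cite{CR}, extending Maurer's chain rule \cite{Mau}, proved an estimate on Rademacher averages that gives, for a class bounded by $R$, an upper bound as in \eqref{eq:intro} with $R/\sqrt N$ as the second term. None of these results identifies the supremum for a general class, or controls the fluctuations of the distances around their individual means.

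We stress that Theorem \ref{thm:gauss} alone can also be derived from a rotation argument of Schechtman \cite{Sch}. We explain this in Appendix \ref{app}, where it yields a sharp $\ell_2$ version. That argument is specific to the gaussian measure. The new ingredient here is a substitute that is always available: the increments of the centred Wasserstein distance satisfy Bernstein's inequality, just as those of an empirical mean do (Theorem \ref{thm:incr}).

Throughout, $c,c_1,c_2,\dots$ are positive constants, absolute unless stated otherwise, whose values may change from line to line. We write $a\sim b$ for two-sided inequalities with absolute constants. Classes are assumed to be countable, to avoid questions of measurability.

\section{A comparison principle for the Wasserstein distance}

Put $\P_Nf=\frac1N\sum_{i=1}^Nf(X_i)$, and let $F_{N,f}$ be the empirical distribution function of $(f(X_i))_{i=1}^N$. Recall that
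\[
\W_1(F,H)=\int_\R|F(t)-H(t)|\,dt=\int_0^1|F^{-1}(u)-H^{-1}(u)|\,du,
\]
and set
\[
\W_N(f)=\W_1(F_{N,f},F_f),\qquad Y_f=\W_N(f)-\E\W_N(f).
\]
We compare the random variables
\[
\Psi_\F=\sup_{f\in\F}|Y_f|\qquad\text{and}\qquad S_\F=\sup_{f\in\F}|\P_Nf-\E f|.
\]
Two further parameters involve only one function at a time:
\[
m_\F=\sup_{f\in\F}\E\W_N(f)\qquad\text{and}\qquad\rho_\F=\sup_{f\in\F}\E|\P_Nf-\E f|.
\]
Since $|\P_Nf-\E f|\le\W_N(f)$, we have $\rho_\F\le\min\{m_\F,\E S_\F\}$.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that for every $\F\subset L_1(\mu)$, $N\ge1$ and $t>0$,
\begin{equation}\label{eq:tail}
\P\big(\Psi_\F>c(t+\rho_\F)\big)\le c\,\P(S_\F>t).
\end{equation}
Moreover, for every nondecreasing convex $\Phi\colon[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:convex}
\E\,\Phi(\Psi_\F)\le\E\,\Phi(cS_\F).
\end{equation}
\end{theorem}
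\end{tcolorbox}

Thus any uniform estimate on empirical means, in expectation or in probability, transfers to the Wasserstein distances. For instance, for every $p\ge1$,
\begin{equation}\label{eq:two}
\max\{m_\F,\|S_\F\|_{L_p}\}\le\Big\|\sup_{f\in\F}\W_N(f)\Big\|_{L_p}\le m_\F+c\|S_\F\|_{L_p}.
\end{equation}
The parameter $m_\F$ is explicit, because by \cite[Theorem 3.5]{BL},
\begin{equation}\label{eq:single}
\E\W_N(f)\sim\int_\R\min\Big\{\sigma_f^2(t),\frac{\sigma_f(t)}{\sqrt N}\Big\}\,dt.
\end{equation}

\begin{remark}
The term $\rho_\F$ cannot be dropped from \eqref{eq:tail}. Let $f$ take each of the values $\pm1$ with probability $\varepsilon/2$ and vanish otherwise. As $\varepsilon\to0$, with probability tending to one $\P_Nf=\E f$ and $\W_N(f)=\varepsilon$, whereas $\E\W_N(f)=(2+o(1))\varepsilon$.

Also, the theorem fails for the Wasserstein distance of any order $p>1$. If $f$ is the indicator of a set of measure $\frac12$, that distance is $|\P_Nf-\E f|^{1/p}$, which fluctuates at the scale $N^{-1/(2p)}$.
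\end{remark}

Theorem \ref{thm:main} rests on the following estimate for a pair of functions.

\begin{theorem}\label{thm:incr}
There is an absolute constant $c$ such that for all $f,h\in L_1(\mu)$ with $f-h\in L_\infty(\mu)$, and every $u>0$,
\[
\P\left(|Y_f-Y_h|>c\Big(\|f-h\|_{L_2}\sqrt{\frac uN}+\|f-h\|_{L_\infty}\frac uN\Big)\right)\le2e^{-u}.
\]
\end{theorem}

The bound depends on $f$ and $h$ only through their difference, so nothing is lost when it is summed along a chain. In \cite{BM}, the increment is instead bounded by the $L_1(\R)$ distance between $F_{N,f}-F_f$ and $F_{N,h}-F_h$, and the mean of that distance has to be paid at each link.

Both theorems are proved in Section \ref{sec:proofs}. For sorted samples, put
\[
D_N(f)=\frac1N\sum_{i=1}^N|f^\sharp(X_i)-q_i(f)|.
\]

\begin{tcolorbox}
\begin{theorem}\label{thm:structure}
There is an absolute constant $c$ such that for every $\F\subset L_1(\mu)$, $N\ge1$ and $t>0$,
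\[
\P\Big(\sup_{f\in\F}|D_N(f)-\E\W_N(f)|>c(t+\rho_\F)\Big)\le c\,\P(S_\F>t).
\]
Moreover,
\[
\tfrac12\max\{m_\F,\E S_\F\}\le\E\sup_{f\in\F}D_N(f)\le m_\F+c\,\E S_\F,
\]
and the lower bound remains true if the $q_i(f)$ are replaced by any other deterministic numbers.
\end{theorem}
\end{tcolorbox}

Together with \eqref{eq:single}, this gives \eqref{eq:intro}.

\subsection{On the assumption of Bartl and Mendelson}\label{sec:assumption}

Suppose now that $\F\subset L_2(\mu)$ consists of mean-zero functions. Put $d_\F=\sup_{f\in\F}\|f\|_{L_2}>0$, and let $(G_f)_{f\in\F}$ be the centred gaussian process with the covariance of $(f(X))_{f\in\F}$. The following is \cite[Assumption 2.1]{BM}.

\begin{assumption}\label{ass}
For some $B\ge1$, some $\theta>\E\sup_{f\in\F}G_f$ and some event $\Omega_0$, the inequality
\[
\big(\P_N(f-h)^2\big)^{1/2}\le B\|f-h\|_{L_2}+\theta/\sqrt N
\]
holds on $\Omega_0$ for all $f,h\in\F\cup\{0\}$.
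\end{assumption}

\begin{theorem}\label{thm:ass}
Under Assumption \ref{ass} there are $c_1,c_2$, depending only on $B$, such that if $\Delta N\ge c_1\max\{\theta^2/d_\F^2,1\}$, then with probability at least $1-\exp(-c_2\Delta N)-\P(\Omega_0^c)$, for every $f\in\F$,
\[
|\W_N(f)-\E\W_N(f)|\le d_\F\sqrt\Delta\qquad\text{and}\qquad|D_N(f)-\E\W_N(f)|\le d_\F\sqrt\Delta.
\]
\end{theorem}

Hence a logarithm can enter only through a single function, and its exact order is easy to find.

\begin{corollary}\label{cor:log}
Under Assumption \ref{ass} there are $c_1,c_2$, depending only on $B$, such that if
\[
\Delta N\ge c_1\max\{\theta^2/d_\F^2,\ \log(eN)\},
\]
then with probability at least $1-\exp(-c_2\Delta N)-\P(\Omega_0^c)$,
\[
\sup_{f\in\F}\max\{\W_N(f),D_N(f)\}\le d_\F\sqrt\Delta.
\]
In general $\log(eN)$ cannot be replaced by $o(\log N)$. If $\sup_{f\in\F}\|f\|_{L_p}\le Ld_\F$ for some $p>2$, it can be replaced by $1$, with $c_1$ depending also on $p$ and $L$.
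\end{corollary}

Theorems 2.2 and 2.6 of \cite{BM} give the same conclusion with $\log^4N$. The last part of the corollary applies, in particular, to subgaussian classes.

\section{Proofs of Theorems \ref{thm:incr} and \ref{thm:main}}\label{sec:proofs}

Adding a constant to $f$ changes neither $\W_N(f)$ nor $\P_Nf-\E f$, and $Y_0=0$. Also, $\W_1(F_f,F_h)\le\E|f-h|$ and $\W_1(F_{N,f},F_{N,h})\le\P_N|f-h|$, so by the triangle inequality
\begin{equation}\label{eq:lip}
|Y_f-Y_h|\le\P_N|f-h|+3\,\E|f-h|.
\end{equation}

Call a random variable $\xi$ \emph{$(v,b)$-Bernstein} if $\E e^{\lambda\xi}\le e^{\lambda^2v^2}$ whenever $|\lambda|b\le1$. Such a variable is centred, and by Markov's inequality
\begin{equation}\label{eq:bern}
\P(|\xi|>2v\sqrt u+2bu)\le2e^{-u}\qquad\text{for }u>0.
\end{equation}
By convexity of the exponential, a convex combination of $(v,b)$-Bernstein variables is $(v,b)$-Bernstein, whatever their joint distribution. In particular, a sum of $k$ of them is $(kv,kb)$-Bernstein.

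\subsection{Reduction to the uniform empirical process}

Let $U,U_1,\dots,U_N$ be independent and uniform in $(0,1)$, and put
\[
K(u)=|\{i\le N:U_i\le u\}|,\qquad\alpha(u)=K(u)-Nu.
\]
The function $u\mapsto|\alpha(u)|$ is right-continuous and of bounded variation. For a bounded Borel function $a$ on $(0,1)$, let
\[
I(a)=\int_0^1a(u)\,d\big(|\alpha(u)|\big)
\]
be the Stieltjes integral with respect to that function.

\begin{lemma}\label{lem:I}
The variable $I(a)-\E I(a)$ is $(c\sqrt N\|a\|_{L_2},c\|a\|_{L_\infty})$-Bernstein.
\end{lemma}

We first explain why this suffices.

\begin{proof}[Proof of Theorem \ref{thm:incr}]
By \eqref{eq:bern}, it is enough to show that
\begin{equation}\label{eq:goal}
N(Y_f-Y_h)\ \text{ is }\ \big(c\sqrt N\|f-h\|_{L_2},\,c\|f-h\|_{L_\infty}\big)\text{-Bernstein}.
\end{equation}
We may assume that $f$ and $h$ are simple. Indeed, approximate $h$ and $f-h$ in $L_1$ by simple functions, the latter bounded in modulus by $|f-h|$, and use \eqref{eq:lip} and Fatou's lemma.

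Let $(f,h)$ take the distinct values $(f_k,h_k)$ on sets $E_k$ of measure $p_k>0$, $k=1,\dots,n$. Put $a_k=f_k-h_k$ and $v_k(\tau)=h_k+\tau a_k$, and consider the continuous function
\[
Z(\tau)=N\,\W_N\big(h+\tau(f-h)\big),\qquad\tau\in[0,1].
\]
The affine functions $v_k$ are distinct. Hence, apart from finitely many points, $[0,1]$ splits into finitely many deterministic open intervals, on each of which they are strictly ordered.

Fix one such interval and relabel so that $v_1<\dots<v_n$ on it. Set $u_0=\beta_0=0$ and
\[
u_k=p_1+\dots+p_k,\qquad\beta_k=|\{i:X_i\in E_1\cup\dots\cup E_k\}|-Nu_k .
\]
Since $\beta_n=0$, summation by parts gives
\[
Z(\tau)=\sum_{k=1}^{n-1}\big(v_{k+1}(\tau)-v_k(\tau)\big)|\beta_k|=-\sum_{k=1}^nv_k(\tau)\big(|\beta_k|-|\beta_{k-1}|\big).
\]
So $Z$ is affine on the interval, with slope $-\sum_ka_k(|\beta_k|-|\beta_{k-1}|)$. The vector $(\beta_k)_k$ is distributed as $(\alpha(u_k))_k$. The slope is therefore distributed as $-I(a)$, where $a=a_k$ on $(u_{k-1},u_k]$, and this function $a$ has the same distribution as $f-h$.

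Finally, $Z(1)-Z(0)$ is a convex combination of these slopes, with the lengths of the intervals as weights. After centring, \eqref{eq:goal} follows from Lemma \ref{lem:I}.
\end{proof}

\subsection{The heart of the argument}

If $I(a)$ is expanded as in Tanaka's formula, a local time at zero appears. We avoid estimating it by writing $I(a)$ as the sum of a forward and a backward integral. For diffusions this idea is due to Lyons and Zheng \cite{LZ}; see also \cite{FPS}. In our setting the identity becomes exact with the weight $\omega(u)=\lceil Nu\rceil-Nu\in[0,1)$.

\begin{lemma}\label{lem:tanaka}
Almost surely, as signed measures on $(0,1)$,
\[
d\big(|\alpha(u)|\big)=\big[(1-\omega(u))\sgn\alpha(u-)+\omega(u)\sgn\alpha(u)\big]\,d\alpha(u).
\]
\end{lemma}

\begin{proof}
Between jumps $\alpha$ is affine with slope $-N$, and both sides equal $-N\sgn\alpha(u)\,du$. Almost surely the $U_i$ are distinct and no $NU_i$ is an integer. At a jump $u=U_i$ we then have $0<\omega(u)<1$, $\alpha(u)=\alpha(u-)+1$ and $\alpha(u)\in\omega(u)+\mathbb Z$. If $\alpha(u-)$ and $\alpha(u)$ have the same sign, both sides have an atom equal to that sign. Otherwise $\alpha(u-)=\omega(u)-1$ and $\alpha(u)=\omega(u)$, and both atoms equal $2\omega(u)-1$.
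\end{proof}

For a bounded Borel function $\varphi$, set
\[
J(\varphi)=\int_0^1\varphi(u)\sgn\alpha(u-)\,d\alpha(u).
\]

\begin{lemma}\label{lem:J}
The variable $J(\varphi)-\E J(\varphi)$ is $(c\sqrt N\|\varphi\|_{L_2},c\|\varphi\|_{L_\infty})$-Bernstein.
\end{lemma}

\begin{proof}
In its natural filtration, the counting process $K$ has intensity
\[
\kappa(u)=\frac{N-K(u-)}{1-u}=N-\frac{\alpha(u-)}{1-u}.
\]
The process $H(u)=\varphi(u)\sgn\alpha(u-)$ is predictable, and $J(\varphi)=M-R$, where
\[
M=\int_0^1H(u)\,\big(dK(u)-\kappa(u)\,du\big),\qquad R=\int_0^1\varphi(u)\frac{|\alpha(u)|}{1-u}\,du.
\]
We show that $M$ and $R-\E R$ both have the required property.

For $g\ge0$, let $\mathcal Hg(v)=\int_0^v\frac{g(u)}{1-u}\,du$. The dual form of Hardy's inequality states that $\|\mathcal Hg\|_{L_k}\le k\|g\|_{L_k}$ for $k\ge1$. As $k^k\le e^kk!$,
\begin{equation}\label{eq:hardy}
\E\big(\mathcal Hg(U)\big)^k\le k!\,e^k\|g\|_{L_k}^k\qquad\text{for }k=1,2,\dots
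\end{equation}

\smallskip\noindent\emph{Step 1 (the martingale).}
For every $\lambda\in\R$, the process
\[
\exp\Big(\lambda\int_0^sH\,dK-\int_0^s(e^{\lambda H}-1)\kappa\,du\Big),\qquad 0\le s<1,
\]
is a nonnegative local martingale that starts at $1$ (see, e.g., \cite{Bre}). By Fatou's lemma, its limit as $s\to1$ has mean at most $1$. Since $e^x-1-x\le x^2$ for $|x|\le1$, it follows that $\E\exp(\lambda M-\lambda^2V)\le1$ when $|\lambda|\|\varphi\|_{L_\infty}\le1$, where
\[
V=\int_0^1\varphi^2\kappa\,du=\sum_{i=1}^N\mathcal H(\varphi^2)(U_i).
\]
Now let $|\lambda|\|\varphi\|_{L_\infty}\le\frac15$. By \eqref{eq:hardy},
\[
\E\exp\big(4\lambda^2\mathcal H(\varphi^2)(U)\big)
\le1+\sum_{k\ge1}(4e\lambda^2)^k\|\varphi\|_{L_2}^2\|\varphi\|_{L_\infty}^{2k-2}
\le1+8e\lambda^2\|\varphi\|_{L_2}^2 .
\]
By the Cauchy--Schwarz inequality and independence,
\[
\E e^{\lambda M}\le\big(\E e^{2\lambda M-4\lambda^2V}\big)^{1/2}\big(\E e^{4\lambda^2V}\big)^{1/2}\le\exp\big(4e\lambda^2N\|\varphi\|_{L_2}^2\big).
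\]

\smallskip\noindent\emph{Step 2 (the drift).}
The variable $R$ is integrable, because $|\alpha(u-)|/(1-u)\le N+\kappa(u)$. Moving one $U_i$ from $v$ to $v'$ changes $\alpha(u)$ only for $u$ between $v$ and $v'$, and there by $1$. It therefore changes $R$ by at most $\mathcal H|\varphi|(v)+\mathcal H|\varphi|(v')$. Consequently, the martingale differences
\[
\eta_i=\E[R\mid U_1,\dots,U_i]-\E[R\mid U_1,\dots,U_{i-1}]
\]
satisfy $|\eta_i|\le\mathcal H|\varphi|(U_i)+\E\,\mathcal H|\varphi|(U)$. By \eqref{eq:hardy}, if $4e|\lambda|\|\varphi\|_{L_\infty}\le1$ then
\[
\E[e^{\lambda\eta_i}\mid U_1,\dots,U_{i-1}]
\le1+\sum_{k\ge2}(2e|\lambda|)^k\|\varphi\|_{L_2}^2\|\varphi\|_{L_\infty}^{k-2}
\le1+8e^2\lambda^2\|\varphi\|_{L_2}^2.
\]
Iterating over $i$ gives $\E e^{\lambda(R-\E R)}\le\exp(8e^2\lambda^2N\|\varphi\|_{L_2}^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:I}]
By Lemma \ref{lem:tanaka},
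\[
I(a)=J\big((1-\omega)a\big)+\int_0^1\omega(u)a(u)\sgn\alpha(u)\,d\alpha(u).
\]
Let $\hat\alpha$ be defined as $\alpha$ was, but from the points $1-U_i$. Then $\hat\alpha(v-)=-\alpha(1-v)$, and $d\hat\alpha$ is the image of $d\alpha$ under $u\mapsto1-u$. The last integral is thus distributed as $-J(\varphi)$ with $\varphi(v)=\omega(1-v)a(1-v)$. Since $0\le\omega\le1$, the claim follows by applying Lemma \ref{lem:J} to both terms.
\end{proof}

\subsection{Comparing expectations}

For a metric space $(T,\delta)$ and $\beta\in\{1,2\}$, recall that
\[
\gamma_\beta(T,\delta)=\inf\sup_{t\in T}\sum_{s\ge0}2^{s/\beta}\delta(t,T_s),
\]
where the infimum is over subsets $T_s\subset T$ with $|T_0|=1$ and $|T_s|\le2^{2^s}$. We use the fundamental theorem of empirical processes. It was conjectured by Talagrand, and its proof is due to Bednorz and Martynek \cite{BeM}, building on the Bernoulli theorem of Bednorz and Lata{\l}a \cite{BeL}.

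\begin{theorem}[{\cite[Theorem 6.8.3]{Tal}}]\label{thm:dec}
Let $\F\subset L_2(\mu)$ consist of mean-zero functions and let $N\ge1$. There are classes $\F_1\ni0$ and $\F_2$ such that $\F\subset\F_1+\F_2$ and
\[
\frac{\gamma_2(\F_1,L_2)}{\sqrt N}+\frac{\gamma_1(\F_1,L_\infty)}{N}+\E\sup_{f\in\F_2}\P_N|f|\le c\,\E S_\F.
\]
\end{theorem}

\begin{lemma}\label{lem:exp}
For every finite class $\F\subset L_1(\mu)$, we have $\E\Psi_\F\le c\,\E S_\F$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip} and approximation in $L_1$, we may assume that the functions are bounded and centred. Let $\F_1,\F_2$ be as in Theorem \ref{thm:dec}. Theorem \ref{thm:incr} is precisely the increment condition in the generic chaining bound for two distances \cite[Theorem 4.5.13]{Tal}. Since $Y_0=0$, that bound gives
\[
\E\sup_{f\in\F_1}|Y_f|\le c\left(\frac{\gamma_2(\F_1,L_2)}{\sqrt N}+\frac{\gamma_1(\F_1,L_\infty)}N\right).
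\]
By \eqref{eq:lip}, $\E\Psi_\F\le\E\sup_{f\in\F_1}|Y_f|+4\,\E\sup_{f\in\F_2}\P_N|f|$.
\end{proof}

\subsection{Comparing tails}

Let $(X_i')_{i=1}^N$ be an independent copy of the sample. We use two classical facts on independent symmetric random vectors $\xi_1,\dots,\xi_N$ in a normed space \cite[Propositions 2.3 and 6.8]{LT}. The first is L\'evy's inequality
\[
\P\Big(\max_i\|\xi_i\|>s\Big)\le2\,\P\Big(\Big\|\sum_i\xi_i\Big\|>s\Big).
\]
The second is the Hoffmann-J{\o}rgensen inequality: if $\P(\|\sum_i\xi_i\|>s)\le\frac1{24}$, then
\[
\E\Big\|\sum_i\xi_i\Big\|\le6\,\E\max_i\|\xi_i\|+6s.
\]
We also use that for $p\in[0,1]$,
\begin{equation}\label{eq:union}
1-(1-p)^N\ge\tfrac12\min\{1,Np\}.
\end{equation}

\begin{lemma}\label{lem:half}
Let $\delta_0=\frac1{500}$. If $\F\subset L_1(\mu)$ is finite and $\P(S_\F>t)\le\delta_0$, then
\[
\P\big(\Psi_\F>c(t+\rho_\F)\big)\le\tfrac12 .
\]
\end{lemma}

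\begin{proof}
Regard $\mathbf f=(f)_{f\in\F}$ as a map into $\R^\F$, endowed with the maximum norm, and put $\xi_i=\mathbf f(X_i)-\mathbf f(X_i')$. Then $\P(\|\sum_i\xi_i\|>2Nt)\le2\delta_0$. By L\'evy's inequality and \eqref{eq:union}, $\P(\|\xi_1\|>2Nt)\le8\delta_0/N$. Fubini's theorem provides $v\in\R^\F$ with $\mu(\|\mathbf f-v\|>2Nt)\le8\delta_0/N$. After subtracting a constant from each function, we may assume that $v=0$.

Put $E=\{\|\mathbf f\|\le2Nt\}$ and $\F'=\{f1_E:f\in\F\}$, and let $\xi_i'$ be the analogue of $\xi_i$ for $\mathbf f1_E$. All $2N$ sample points lie in $E$ with probability at least $1-16\delta_0$. Hence $\P(\|\sum_i\xi_i'\|>2Nt)\le18\delta_0<\frac1{24}$. Since $\|\xi_i'\|\le4Nt$, the inequalities of Jensen and Hoffmann-J{\o}rgensen give
\[
\E S_{\F'}\le\frac1N\,\E\Big\|\sum_i\xi_i'\Big\|\le36t.
\]
By Lemma \ref{lem:exp} and Markov's inequality, $\Psi_{\F'}\le c_1t$ with probability at least $\frac34$.

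Next, fix $f\in\F$ and let $g=f1_{E^c}$. The events that $X_i$ is the only one of the $2N$ points outside $E$ are disjoint for $i=1,\dots,N$. Restricting to them,
\[
\frac N2\,\E|g|\le\E\Big|\sum_i\big(g(X_i)-g(X_i')\big)\Big|\le2N\,\E|\P_Ng-\E g|\le2N(\rho_\F+36t).
\]
If all the $X_i$ lie in $E$, then $\P_N|g|=0$ for every such $g$, and \eqref{eq:lip} gives
\[
\Psi_\F\le\Psi_{\F'}+12(\rho_\F+36t).
\]
The claim follows because $\frac14+8\delta_0\le\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since Lemma \ref{lem:half} holds for every class, it can be amplified by taking independent copies. A device of this kind was used for tail comparisons in \cite{AM}.

By monotone convergence, it suffices to prove \eqref{eq:tail} for finite $\F$. Put $\delta=\P(S_\F>t)$. If $\delta\ge\delta_0$ there is nothing to prove, provided that $c\ge1/\delta_0$. Otherwise, let $n\geq1$ be an integer with $n\delta\le\delta_0$, and consider on the product space with the measure $\mu^{\otimes n}$ the class
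\[
\F^{(n)}=\big\{(x_1,\dots,x_n)\mapsto f(x_j)\ :\ f\in\F,\ j\le n\big\}.
\]
The variables $S_{\F^{(n)}}$ and $\Psi_{\F^{(n)}}$ are the maxima of $n$ independent copies of $S_\F$ and of $\Psi_\F$, respectively, and $\rho_{\F^{(n)}}=\rho_\F$. Thus Lemma \ref{lem:half} applies to $\F^{(n)}$, and
\[
\big(1-\P(\Psi_\F>c(t+\rho_\F))\big)^n\ge\tfrac12 .
\]
It follows that $\P(\Psi_\F>c(t+\rho_\F))\le1/n$. Taking $n=\lfloor\delta_0/\delta\rfloor$, or letting $n\to\infty$ if $\delta=0$, proves \eqref{eq:tail}.

For \eqref{eq:convex} we may assume that $\E S_\F<\infty$. Let $\Psi^*$ and $S^*$ be the nonincreasing rearrangements of $\Psi_\F$ and $S_\F$ on $(0,1)$. By \eqref{eq:tail}, with $c\ge1$, we have $\Psi^*(u)\le c(S^*(u/c)+\rho_\F)$. Also, $s\rho_\F\le s\,\E S_\F\le\int_0^sS^*$ for $s\in(0,1]$. Therefore
\[
\int_0^s\Psi^*(u)\,du\le(c^2+c)\int_0^sS^*(u)\,du .
\]
For a nonnegative $\xi$ and $a\geq 0$ one has $\E(\xi-a)_+=\sup_{s\in[0,1]}(\int_0^s\xi^*-as)$. This gives \eqref{eq:convex} for $\Phi(x)=(x-a)_+$. Every nondecreasing convex $\Phi$ is a constant plus a positive mixture of such functions.\qed

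\section{Proofs of Theorems \ref{thm:gauss}, \ref{thm:structure} and \ref{thm:ass}, and optimality}

The passage from $\W_N$ to $D_N$ uses the following version of \cite[Lemma 4.1]{BM}, which needs only a first moment.

\begin{lemma}\label{lem:disc}
For every $f\in L_1(\mu)$ and every sample,
\[
|D_N(f)-\W_N(f)|\le48\,\E|\P_Nf-\E f|.
\]
\end{lemma}

\begin{proof}
Let $Q=F_f^{-1}$, and let $\bar Q=q_i(f)$ on $(\frac{i-1}N,\frac iN]$. Since $D_N(f)=\|F_{N,f}^{-1}-\bar Q\|_{L_1}$, the left-hand side is at most $\|Q-\bar Q\|_{L_1}$. We may assume that $Q(\frac12)=0$. Put
\[
\eta=\frac1{N+1},\qquad T=\int_0^\eta|Q|+\int_{1-\eta}^1|Q|,
\]
and let $Q^\circ$ be $Q$ clipped to $[Q(\eta),Q(1-\eta)]$. Then $\|Q-Q^\circ\|_{L_1}\le T$. The function $Q^\circ$ is monotone and agrees with $\bar Q$ at the point $\frac i{N+1}$ of the $i$-th interval. Hence
\[
\|Q^\circ-\bar Q\|_{L_1}\le\frac{Q(1-\eta)-Q(\eta)}N\le\frac{T}{N\eta}\le2T.
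\]

Because $0$ is a median, $\P(|f(X)|>t)\le2\P(|f(X_1)-f(X_1')|>t)$. By \eqref{eq:union} and L\'evy's inequality,
\[
T\le\int_0^\infty\min\{2\eta,\P(|f(X)|>t)\}\,dt\le\frac4N\,\E\max_i|f(X_i)-f(X_i')|\le16\,\E|\P_Nf-\E f|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The upper bounds follow from Theorem \ref{thm:main} and Lemma \ref{lem:disc}. For the lower bound, let $F'_{N,f}$ correspond to an independent copy of the sample. For any deterministic numbers $v_i(f)$, the triangle inequality and Jensen's inequality give
\[
2\,\E\sup_{f\in\F}\frac1N\sum_{i=1}^N|f^\sharp(X_i)-v_i(f)|\ge\E\sup_{f\in\F}\W_1(F_{N,f},F'_{N,f})\ge\E\sup_{f\in\F}\W_N(f).
\]
The last expression is at least $\max\{m_\F,\E S_\F\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By continuity we may assume that $A$ is countable. Let $\F=\{\inr{\cdot,x}:x\in A\}$. By \eqref{eq:single}, $\rho_\F\le m_\F\sim1/\sqrt N$. Moreover, $\sqrt NS_\F$ is distributed as $\sup_{x\in A}|\inr{G,x}|$, whose mean lies between $w(A)$ and $2w(A)+1$. The claim on the expectation thus follows from Theorem \ref{thm:structure}.

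By gaussian concentration, $\P(\sqrt NS_\F>2w(A)+1+u)\le e^{-u^2/2}$. Theorem \ref{thm:structure} then shows that
\[
\P\Big(\sup_{f\in\F}D_N(f)>c\,\frac{w(A)+1+u}{\sqrt N}\Big)\le ce^{-u^2/2}.
\]
Take $u$ to be a small multiple of $\sqrt{\Delta N}$, and $c_1$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ass}]
We follow the link-by-link truncation of \cite[Section 3]{BM}, with Theorem \ref{thm:incr} as the increment estimate. We show that for $u\ge\max\{\theta^2/d_\F^2,1\}$, with probability at least $1-e^{-u}-\P(\Omega_0^c)$,
\begin{equation}\label{eq:assgoal}
\Psi_\F\le cB^2d_\F\sqrt{u/N}.
\end{equation}
Since $\rho_\F\le d_\F/\sqrt N$, the theorem follows from this and Lemma \ref{lem:disc} by taking $u=c'\Delta N/B^4$ for a small $c'$.

If $u\ge N$, then \eqref{eq:assgoal} holds on $\Omega_0$ by \eqref{eq:lip} with $h=0$. So assume that $u<N$, and let $s_0\le s_1$ be the least integers with $2^{s_0}\ge u$ and $2^{s_1}\ge N$. By the majorizing measures theorem \cite{Tal}, there are maps $\pi_s\colon\F\to\F$, taking at most $2^{2^s}$ values, such that $\sum_{s\geq0}2^{s/2}\|f-\pi_sf\|_{L_2}\le c\theta$ for all $f\in\F$.

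For $f\in\F$ put $h_{s_0}=\pi_{s_0}f$, and $h_s=\pi_sf-\pi_{s-1}f$ for $s_0<s\le s_1$. With $\delta_s=\|h_s\|_{L_2}+\theta/\sqrt N$, we have
\begin{equation}\label{eq:sum}
\sum_{s=s_0}^{s_1}2^{s/2}\delta_s\le c(d_\F\sqrt u+\theta)\le c\,d_\F\sqrt u.
\end{equation}
Let $h_s'$ be $h_s$ clipped to $[-b_s,b_s]$, where $b_s=\delta_s\sqrt{N/2^s}$. Set $g_r=\sum_{s=s_0}^rh_s'$ and $g_{s_0-1}=0$.

The triple $(g_{r-1},g_r,\delta_r)$ is determined by $(\pi_sf)_{s\le r}$, so it takes at most $2^{2^{r+1}}$ values as $f$ ranges over $\F$. Apply Theorem \ref{thm:incr} with deviation parameter $2^{r+3}$, and take a union bound. Outside an event of probability at most $\sum_{r\ge s_0}2e^{-6\cdot2^r}\le e^{-u}$, for all $f\in\F$ and $s_0\le r\le s_1$,
\[
|Y_{g_r}-Y_{g_{r-1}}|\le c\,\delta_r\sqrt{2^r/N}.
\]
By \eqref{eq:sum}, $|Y_{g_{s_1}}|\le cd_\F\sqrt{u/N}$.

It remains to control
\[
f-g_{s_1}=(f-\pi_{s_1}f)+\sum_{s=s_0}^{s_1}(h_s-h_s').
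\]
We have $|h_s-h_s'|\le h_s^2/b_s$, and on $\Omega_0$ also $\P_Nh_s^2\le B^2\delta_s^2$. Thus both $\P_N|h_s-h_s'|$ and $\E|h_s-h_s'|$ are at most $B^2\delta_s\sqrt{2^s/N}$. Moreover, $\|f-\pi_{s_1}f\|_{L_2}\le c\theta/\sqrt N$, so on $\Omega_0$ we have $\P_N|f-\pi_{s_1}f|\le cB\theta/\sqrt N$. Now \eqref{eq:assgoal} follows from \eqref{eq:lip} and \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Put $\tau(t)=\P(|f(X)|\ge t)$. By \eqref{eq:single},
\[
\E\W_N(f)\le c\int_0^\infty\min\big\{\tau(t),\sqrt{\tau(t)/N}\big\}\,dt.
\]
For $p>2$, Markov's inequality bounds this by $c(p)\|f\|_{L_p}/\sqrt N$. In general, normalize $\|f\|_{L_2}=1$. The ranges $t\le1$ and $t\ge\sqrt N$ each contribute at most $1/\sqrt N$ to the integral. The remaining range contributes at most
\[
\frac1{\sqrt N}\Big(\int_0^\infty t\,\tau(t)\,dt\Big)^{1/2}\Big(\int_1^{\sqrt N}\frac{dt}t\Big)^{1/2}=\frac12\sqrt{\frac{\log N}N}.
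\]
Hence $m_\F\le cd_\F\sqrt{\log(eN)/N}$, and both upper bounds follow from Theorem \ref{thm:ass} with $\Delta/4$ in place of $\Delta$.

For optimality, let $\F=\{f\}$, where $f(X)$ is symmetric, $|f|\le\sqrt N$, and $\P(|f(X)|>t)=t^{-2}$ for $1\le t<\sqrt N$. Then $d_\F^2=1+\log N$. By Markov's inequality, Assumption \ref{ass} holds with $B=10$, $\theta=d_\F$ and $\P(\Omega_0)\ge0.99$. On the other hand, by \eqref{eq:single},
\[
\E\W_N(f)\ge c\int_1^{\sqrt N}\frac{dt}{t\sqrt N}=\frac{c\log N}{2\sqrt N}.
\]
By Lemma \ref{lem:exp}, $\E|Y_f|\le cd_\F/\sqrt N$, and by Lemma \ref{lem:disc}, $|D_N(f)-\W_N(f)|\le48d_\F/\sqrt N$. So, with probability tending to one as $N\to\infty$, both $\W_N(f)$ and $D_N(f)$ are at least $c\,d_\F\sqrt{\log(N)/N}$.
\end{proof}

\appendix

\section{A euclidean version of Theorem \ref{thm:gauss}}\label{app}

For the gaussian measure, the $\ell_1$ norm may be replaced by the $\ell_2$ norm at a very small price. An $\ell_2$ estimate in terms of the larger functional $\gamma_1$, with additional logarithmic factors, was proved in \cite{BM2}. The argument below is Schechtman's \cite{Sch}, applied to a Lipschitz function that is not a norm.

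\begin{theorem}
Let $N\ge3$, $A\subset S^{d-1}$ and $u\ge1$. With probability at least $1-ce^{-u^2}$,
\[
\sup_{x\in A}\Big(\frac1N\sum_{i=1}^N\big((\Gamma x)_i^\sharp-q_i\big)^2\Big)^{1/2}\le c\,\frac{w(A)+\sqrt{\log\log N}+u}{\sqrt N}.
\]
The expectation of the left-hand side is equivalent to $(w(A)+\sqrt{\log\log N})/\sqrt N$.
\end{theorem}

\begin{proof}
Sorting does not increase euclidean distances, so $\Lambda(v)=\|v^\sharp-q\|_2$ is $1$-Lipschitz on $\R^N$. Let $g$ be the standard gaussian vector in $\R^N$. For $x,y\in S^{d-1}$, the vectors $x+y$ and $x-y$ are orthogonal, and hence their images under $\Gamma$ are independent. Conditionally on $\frac12\Gamma(x+y)=b$, the increment $\Lambda(\Gamma x)-\Lambda(\Gamma y)$ is distributed as
\[
\Lambda(b+\tau g)-\Lambda(b-\tau g),\qquad\tau=\tfrac12\|x-y\|_2.
\]
This is an odd, $2\tau$-Lipschitz function of $g$. By gaussian concentration, the process $x\mapsto\Lambda(\Gamma x)$ therefore has subgaussian increments with respect to the euclidean distance. Generic chaining and the majorizing measures theorem \cite{Tal}, together with concentration at one point of $A$, show that with probability at least $1-ce^{-u^2}$,
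\[
\sup_{x\in A}|\Lambda(\Gamma x)-\E\Lambda(g)|\le c(w(A)+u).
\]

It remains to estimate $\E\Lambda(g)$. Let $Q$ be the normal quantile function, and let $\bar Q$ be as in Lemma \ref{lem:disc}. Since $Q'(s)\le c/\min\{s,1-s\}$, we have $|Q-\bar Q|\le c/\min\{i,N+1-i\}$ on the $i$-th interval for $1<i<N$. The two extreme intervals contribute at most $c/N$ to $\|Q-\bar Q\|_{L_2}^2$. Hence $\|Q-\bar Q\|_{L_2}\le c/\sqrt N$.

Thus $\Lambda(g)/\sqrt N$ is within $c/\sqrt N$ of the second order Wasserstein distance between the normal law and the empirical law of the coordinates of $g$. The expected square of that distance is equivalent to $\log\log(N)/N$, see \cite[Corollary 6.14]{BL}. As the variance of $\Lambda(g)$ is at most $1$, we obtain $1+\E\Lambda(g)\sim\sqrt{\log\log N}$. This proves the upper bounds, and together with Theorem \ref{thm:gauss} it gives the lower bound.
\end{proof}

\end{document}
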